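\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Le}{\mathrm L}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\ceq}{\coloneqq}

\begin{document}

\title{Free maximal correlation by sorting on the first letter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dadoun and Youssef showed that the partial sums $s_m$ and $s_n$, $m\le n$, of free and identically distributed noncommutative random variables have maximal correlation $\sqrt{m/n}$. We give a short proof that starts from the definition of freeness. Sorting alternating words by their first letter splits a centered polynomial in $s_n$ into $n$ orthogonal pieces of equal norm, and a polynomial in $s_m$ is orthogonal to the last $n-m$ of them. No conditional expectations, cumulants or Efron--Stein decomposition are needed.
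\end{abstract}

\maketitle

\section{Introduction and main result}

The \textit{maximal correlation} $R(X,Y)$ of two random variables is the largest correlation that can be reached between a square-integrable function of~$X$ and a square-integrable function of~$Y$. For the partial sums $S_n$ of a non-degenerate i.i.d.\ sequence with finite variance, a theorem of Dembo, Kagan, and Shepp~\cite{DKS} says that linear functions are optimal:
\[R(S_n,S_m)=\sqrt{\frac mn},\qquad m\le n.\]
Dadoun and Youssef~\cite{DY} obtained the same identity for free random variables. The purpose of this note is to give a simpler proof of their theorem. We begin with the definitions, for which~\cite{NS} is a general reference.

Throughout, $M$ is a unital $*$-algebra and $\tau\colon M\to\CC$ is a faithful tracial state. We write $\Le^2(M)$ for the completion of~$M$ under the inner product $\langle x,y\rangle\ceq\tau(x^*y)$, with norm $\|\cdot\|_2$, and extend~$\tau$ to it by $\tau(z)=\langle 1,z\rangle$. An element~$z$ is \textit{centered} if $\tau(z)=0$. A \textit{polynomial} always means a noncommutative polynomial in the given variables and their adjoints. The polynomials in $x_1,\ldots,x_k\in M$ form a unital $*$-algebra $\CC\langle x_1,\ldots,x_k\rangle$, whose closure in $\Le^2(M)$ is denoted by $\Le^2(x_1,\ldots,x_k)$.

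Variables $x_1,x_2,\ldots\in M$ are \textit{identically distributed} if, for each polynomial~$p$, the number $\tau(p(x_i))$ does not depend on~$i$. They are \textit{free} if $\tau(a_1\cdots a_r)=0$ whenever $r\ge1$ and
\begin{equation}\label{eq:word}
a_j\in\CC\langle x_{i_j}\rangle,\quad \tau(a_j)=0\quad(1\le j\le r),
\qquad i_j\ne i_{j+1}\quad(1\le j<r).
\end{equation}
Finally, put $\cov(z,y)\ceq\langle z-\tau(z),y-\tau(y)\rangle$ and $\sigma(z)\ceq\|z-\tau(z)\|_2$. The maximal correlation of $a,b\in M$ is
\[R(a,b)\ceq\sup\frac{|\cov(z,y)|}{\sigma(z)\,\sigma(y)},\]
where $z$ and $y$ range over the non-scalar elements of $\Le^2(a)$ and $\Le^2(b)$ respectively.

\begin{theorem}[{Dadoun--Youssef \cite[Theorem~1.1]{DY}}]\label{thm:main}
Suppose that $x_1,x_2,\ldots\in M$ are free, identically distributed and not scalar, and write $s_k\ceq x_1+\cdots+x_k$. Then
\[R(s_n,s_m)=\sqrt{\frac mn}\qquad\text{for all }1\le m\le n.\]
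\end{theorem}

The variables need not be self-adjoint or bounded. The hypothesis ``non-zero'' of~\cite{DY} is written here as ``not scalar'', since $R$ is undefined for scalars. As in the proof given there, identical distribution includes the moments that involve adjoints.

The proof in~\cite{DY}, which is the closest earlier work, follows the plan of~\cite{DKS} and has two stages. First, operator-valued free cumulants and a theorem of Nica, Shlyakhtenko, and Speicher~\cite{NSS} are used to show that the projections onto the spaces $\Le^2(x_i\colon i\in I)$ commute. Second, inclusion--exclusion produces the $2^n$ components of the Efron--Stein decomposition~\cite{ES}. These are shown to be orthogonal, grouped by cardinality, and summed with the help of the inequality $\binom mk\le\frac mn\binom nk$. The first stage can be shortened by reading the commutation off the free product structure, as Shlyakhtenko does in~\cite{Sh}. One then still needs an inequality for commuting projections, which he takes from Artstein, Ball, Barthe, and Naor~\cite{ABBN}. In the classical setting, the bound of~\cite{DKS} also follows from the variance drop inequality of Madiman and Barron~\cite{MB}, or from Courtade's linearization of Shearer's lemma~\cite{Co20}.

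The proof in Section~\ref{sec:proof} dispenses with both stages. It uses the fact that an alternating product of free variables has a first letter. For instance, if the~$x_i$ are centered, then
\[s_2^2-\tau(s_2^2)=\bigl(x_1^2-\tau(x_1^2)+x_1x_2\bigr)+\bigl(x_2^2-\tau(x_2^2)+x_2x_1\bigr).\]
The two brackets are orthogonal and have the same norm, and the second is orthogonal to every polynomial in~$x_1$. In general there are $n$ brackets, and $m/n$ is the proportion of them that can correlate with $x_1,\ldots,x_m$. This shortcut is not available in general for independent variables. The centered functions of two independent random signs form a space of dimension three, which cannot be split into two isometric halves.

The facts we use about alternating products, collected in Lemma~\ref{lem:words}, are standard. They underlie the free product construction of Avitzour~\cite{Av} and Voiculescu~\cite{Vo} (see also \cite[Lectures~5--7]{NS}). Sorting words by an end letter is also an old device, going back to the work of Murray and von Neumann~\cite{MvN} and of Powers~\cite{Po} on free groups. The contribution of this note is the observation that this device gives Theorem~\ref{thm:main} directly, which we have not found in the literature. The reduction to polynomials and the easy lower bound are as in~\cite{DY}.

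The argument never uses the trace property. It also applies unchanged when each~$x_i$ is a tuple, with the lower bound coming from any non-scalar coordinate, so it covers the multidimensional version mentioned in~\cite{DY}. For the applications of the theorem we refer to that paper. They include the monotonicity of free entropy~\cite{Sh}, obtained by the method of Courtade~\cite{Co16}, and that of the free Stein discrepancy.

\section{Proof of Theorem~\ref*{thm:main}}\label{sec:proof}

Fix $m\le n$. Call a \textit{word} any product $a_1\cdots a_r$ with $r\ge1$ that satisfies~\eqref{eq:word} with $i_1,\ldots,i_r\in\{1,\ldots,n\}$. Freeness says that words are centered. For $1\le i\le n$, let
\[W_i\ceq\operatorname{span}\{\text{words with }i_1=i\}.\]
Below, $x_{i+1}$ and $W_{i+1}$ are read with $i+1$ taken modulo~$n$.

\begin{lemma}\label{lem:words}
The following hold.
\begin{itemize}
\item[(i)] The spaces $\CC1,W_1,\ldots,W_n$ are pairwise orthogonal.
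\item[(ii)] $\CC\langle x_1,\ldots,x_k\rangle\subseteq\CC1+W_1+\cdots+W_k$ for every $k\le n$.
\item[(iii)] The cyclic substitution $x_i\mapsto x_{i+1}$ defines a linear isometry~$U$ of $\CC\langle x_1,\ldots,x_n\rangle$, and $UW_i\subseteq W_{i+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Words are centered, hence orthogonal to~$1$. If two words $w=a_1\cdots a_r$ and $w'=a'_1\cdots a'_t$ have different first indices, then $w^*w'=a_r^*\cdots a_1^*\,a'_1\cdots a'_t$ is again a word, so $\langle w,w'\rangle=0$.

(ii) The algebra is spanned by the products $b_1\cdots b_r$, where $b_j=p_j(x_{i_j})$ for a polynomial~$p_j$ and an index $i_j\le k$. We use induction on~$r$, the empty product being~$1$. If two neighboring factors have the same index, merge them into one. Otherwise, expanding the brackets below shows that
\begin{equation}\label{eq:center}
b_1\cdots b_r=\bigl(b_1-\tau(b_1)\bigr)\cdots\bigl(b_r-\tau(b_r)\bigr)+c,
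\end{equation}
where $c$ is a linear combination of shorter subproducts of $b_1\cdots b_r$, with coefficients depending only on $\tau(b_1),\ldots,\tau(b_r)$. The first term on the right is a word in~$W_{i_1}$, and the induction hypothesis applies to~$c$.

(iii) As the $x_i$ are identically distributed, replacing each $p_j(x_{i_j})$ by $p_j(x_{i_j+1})$ changes none of the numbers~$\tau(b_j)$. It therefore takes words to words, shifting the first index by one, and it leaves the coefficients in~\eqref{eq:center} unchanged. Since words are centered, the same induction shows that it leaves $\tau(b_1\cdots b_r)$ unchanged. By linearity this holds for every polynomial, and applying it to $p^*p$ gives
\[\|p(x_2,\ldots,x_n,x_1)\|_2=\|p(x_1,\ldots,x_n)\|_2.\]
Thus $U$ is well defined (by faithfulness) and isometric, and $UW_i\subseteq W_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref*{thm:main}]
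For the upper bound, by density and after subtracting scalars, it is enough to consider centered $z\in\CC\langle s_n\rangle$ and $y\in\CC\langle s_m\rangle$. By (i) and~(ii),
\[z=z_1+\cdots+z_n\quad\text{for unique }z_i\in W_i,
\qquad\text{and}\qquad y\in W_1+\cdots+W_m.\]
The cyclic substitution fixes~$s_n$, so $Uz=z$. By~(iii) and uniqueness, $Uz_i=z_{i+1}$ for $i<n$. Hence the orthogonal vectors~$z_i$ all have the same norm, namely $\|z\|_2/\sqrt n$. Since $z_i\perp y$ for $i>m$, the Cauchy--Schwarz inequality gives
\[|\langle z,y\rangle|=|\langle z_1+\cdots+z_m,\,y\rangle|
\le\sqrt{\frac mn}\,\|z\|_2\,\|y\|_2.\]

The bound is attained by the sums themselves. Indeed, the vectors $x_i-\tau(x_i)\in W_i$ are orthogonal with common norm $\sigma(x_1)>0$, so
\[\frac{\cov(s_n,s_m)}{\sigma(s_n)\,\sigma(s_m)}
=\frac{m}{\sqrt n\,\sqrt m}=\sqrt{\frac mn}.\qedhere\]
\end{proof}

\end{document}
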